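\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\seq}{\subseteq}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Generically stable measures and Borel structures]{Generically stable measures, Borel structures, and a conjecture of Lov\'asz and Szegedy}
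\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generically stable Keisler measure can be recovered from a formal sequence of independent samples. We ask whether the samples can be drawn from an actual standard probability space. In countable NIP theories they can. We show that the two natural strengthenings of this statement are false. First, we construct a generically stable measure in an NIP theory that is not induced by a Borel measure on any totally Borel model. This gives a first-order convergent sequence of finite structures, from an NIP class, with no modeling limit. Second, we disprove a conjecture of Lov\'asz and Szegedy by constructing a random-free graphon such that every Borel graph representing it has a finite induced subgraph of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Generically stable measures were introduced for NIP theories by Hrushovski, Pillay, and Simon \cite{HPS}. Conant, Gannon, and Hanson \cite{CGH} recently showed that the notion is robust in arbitrary theories. For a Borel-definable measure $\mu$, the frequency interpretation property is equivalent to self-averaging, and also to definability together with generic stability of the canonical type in the randomization. Moreover, these conditions are preserved by Morley products.

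Each of the three conditions says that $\mu$ can be recovered from independent samples. The sampling is only formal, however. Its law is the Morley power $\mu^{(\omega)}$, which is a measure on a type space, and no space of points is given from which the samples are drawn. In the motivating examples, such as Lebesgue measure on the unit interval of the real field, there is such a space, and the Morley powers are ordinary product measures. This paper is about whether those examples are typical.

The question has two forms, both of which have been studied in the theory of graph limits. The stronger form asks for an entire model. A structure is \emph{totally Borel} if its universe is a standard Borel space and all definable sets are Borel. A \emph{modeling} is a totally Borel structure with a Borel probability measure. A sequence of finite structures is \emph{first-order convergent} if, for every formula, the probability that a uniformly random tuple satisfies it converges. A \emph{modeling limit} of the sequence is a modeling in which every formula holds with its limiting probability \cite{NO}.

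Braunfeld, Ne\v{s}et\v{r}il, and Ossona de Mendez \cite[Theorem 3]{BNO} proved that modeling limits exist for sequences from monadically stable classes. The standard obstruction to a modeling limit is a definable quasirandom graph. NIP rules this out, and in fact makes the limiting counting measure generically stable. Our first theorem shows that this is not enough.

\begin{theorem}\label{thm:model}
There is a sequence $(A_n)_{n\geq 1}$ of finite structures in a finite relational language with the following property. Let $T$ be the theory of any nonprincipal ultraproduct of the sequence, and let $\mu$ be the corresponding counting measure.
\begin{enumerate}[$(a)$]
\item $T$ is NIP and $\mu$ is generically stable.
\item No totally Borel model of $T$ carries a Borel probability measure that agrees with $\mu$ on parameter-free formulas in one variable.
\end{enumerate}
In particular, some first-order convergent sequence from an NIP class of finite structures has no modeling limit.
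\end{theorem}

The weaker form of the question asks only for the sampled points, and not for a model around them. One wants a Borel family of points whose random tuples have the correct law, and which contains no configuration of probability zero. We call this a \emph{Borel sample} (Definition \ref{def:sample}). Proposition \ref{prop:sample} shows that, in a countable NIP theory, the invariant measures with Borel samples are exactly the generically stable ones.

For graphs, Lov\'asz and Szegedy conjectured that no tameness assumption is needed. Their conjecture, recorded as \cite[Conjecture 1]{BNO}, is that for every Lebesgue measurable graph on $[0,1]$ there is a Borel graph with the same subgraph densities in which every finite induced subgraph has positive density. Our second theorem refutes it.

\begin{theorem}\label{thm:LS}
There is a Borel graph $L$ on $[0,1]$ such that every Borel graph with the same subgraph densities as $L$ has a finite induced subgraph of density zero.
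\end{theorem}

The graph $L$ satisfies the frequency interpretation property for its edge relation (see Subsection \ref{sec:GC}). We do not prove that it comes from a measure that is generically stable for all formulas.

The two proofs share one idea. A Borel realization lifts the points of a compact group to nonstandard points, up to infinitesimal errors. Most of these errors lie below a single infinitesimal threshold. Above the threshold, linearity testing replaces the lift by an exact homomorphism. Along this homomorphism one can pull back an object that exists at every finite scale but has no measurable limit.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains background and the linearity testing lemma. Borel samples in NIP theories are constructed in Section \ref{sec:sample}. Theorem \ref{thm:model} is proved in Section \ref{sec:model}, and Theorem \ref{thm:LS} in Section \ref{sec:LS}. These three sections are independent of one another. Section \ref{sec:more} contains further remarks and questions.

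\section{Measures and linearity testing}\label{sec:prelim}

We follow \cite{CGH} for notation concerning Keisler measures. Theories are complete, countable, and in discrete logic. The monster model is $\cU$, and $\kM_x(\cU)$ is the space of global measures in the finite tuple $x$. If $\mu$ is $M$-invariant, then $F^\varphi_\mu$ is the function $\tp(b/M)\mapsto\mu(\varphi(x,b))$. The following is contained in \cite[Section 3]{HPS}.

\begin{fact}\label{fact:HPS}
Assume $T$ is NIP and $\mu\in\kM_x(\cU)$ is invariant over $M\prec\cU$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\mu$ is generically stable over $M$.
\item $\mu$ is definable over $M$ and finitely satisfiable in $M$.
\item $\mu^{(\omega)}|_M$ is invariant under permutations of the variables.
\end{enumerate}
In this case, $\mu$ is the only $M$-invariant global extension of $\mu|_M$.
\end{fact}

From descriptive set theory we use that a function between standard Borel spaces with Borel graph is Borel. We also use the following consequence of the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}.

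\begin{fact}\label{fact:JvN}
Let $f\colon Y\to Y'$ be a Borel map between standard Borel spaces, whose image is conull for a Borel probability measure on $Y'$. Then there is a Borel map $\sigma\colon Y'\to Y$ with $f(\sigma(y))=y$ for almost all $y$.
\end{fact}

Compact groups always carry their Haar probability measure.

\begin{lemma}\label{lem:BLR}
Let $G$ be a compact metrizable group, and let $H$ be a standard Borel space with Borel group operations. Suppose $f_1,f_2,f_3\colon G\to H$ are Borel and $f_1(x)f_2(y)=f_3(xy)$ outside a subset of $G^2$ of measure at most $\gamma<\frac16$. Then there is a Borel homomorphism $h\colon G\to H$ such that, for every $g\in G$, we have
\[
f_1(gx)f_1(x)^{-1}=h(g)
\]
for all $x$ outside a set of measure at most $2\gamma$.
\end{lemma}
\begin{proof}
Fix $g$. Applying the hypothesis to $(gx,y)$ and to $(x,y)$, we get
\[
f_1(gx)f_1(x)^{-1}=f_3(gxy)f_3(xy)^{-1}
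\]
outside a set of measure at most $2\gamma$. The pair $(x,xy)$ is Haar distributed in $G^2$. So, by Fubini, we may fix a value of $xy$ for which the equation holds with probability at least $1-2\gamma$ in $x$. This defines $h(g)$, and uniquely so since $2\gamma<\frac12$. The graph of $h$ is Borel by Fubini. Finally, given $g,g'\in G$, since $6\gamma<1$ there is an $x$ such that
\[
h(gg')=f_1(gg'x)f_1(g'x)^{-1}\cdot f_1(g'x)f_1(x)^{-1}=h(g)h(g').\qedhere
\]
\end{proof}

\begin{remark}
This lemma is the self-correction argument of Blum, Luby, and Rubinfeld \cite{BLR}, in the nonabelian form of \cite{BCLR}. We included the proof because we need three functions and a Borel target.
\end{remark}

\section{From generic stability to Borel samples}\label{sec:sample}

\begin{definition}\label{def:sample}
Suppose $\mu\in\kM_x(\cU)$ is Borel-definable over a countable $M\prec\cU$. A \textbf{Borel sample of $\mu$ over $M$} consists of an atomless standard probability space $(Z,\zeta)$ and a family $(a_z)_{z\in Z}$ in $\cU^x$ such that, for every $\cL_M$-formula $\varphi(x_1,\ldots,x_n)$:
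\begin{enumerate}[$(1)$]
\item the set $D_\varphi=\{\bar z\in Z^n:\cU\models\varphi(a_{z_1},\ldots,a_{z_n})\}$ is Borel;
\item $\zeta^n(D_\varphi)=\mu^{(n)}(\varphi)$;
\item if $\mu^{(n)}(\varphi)=0$, then $D_\varphi$ contains no tuple of distinct points.
\end{enumerate}
\end{definition}

The next result can be compared with the Borel removal lemma for monadically stable structures in \cite[Theorem 4]{BNO}.

\begin{proposition}\label{prop:sample}
Assume $T$ is NIP and $\mu\in\kM_x(\cU)$ is invariant over a countable $M\prec\cU$. Then $\mu$ is generically stable over $M$ if and only if it has a Borel sample over $M$.
\end{proposition}
\begin{proof}
If there is a Borel sample, then $\mu^{(\omega)}|_M$ is symmetric and Fact \ref{fact:HPS} applies. Conversely, assume $\mu$ is generically stable over $M$.

Let $\mathcal{Q}$ be the set of types over $M$ of $M$-indiscernible sequences $(a_i)_{i<\omega}$ such that no $\tp(a_i/Ma_{<i})$ contains a $\mu$-null formula. This set is Borel since $\mu$ is definable. For such a sequence, $\bigcup_i\tp(a_i/Ma_{<i})$ extends to a global type $q$ in the support of $\mu$. The type $q$ is finitely satisfiable in $M$, and the sequence is a Morley sequence in $q$. Conversely, a Morley sequence in any type from the support of $\mu$ has its type in $\mathcal{Q}$.

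As in \cite[Section 2]{HP}, we can recover $q$ from the corresponding $r\in\mathcal{Q}$. Given $\varphi(x,b)$, choose a realization of $r$ in which the truth value of $\varphi(a_i,b)$ alternates along an initial segment of maximal length. This length is finite by NIP, and $\varphi(x,b)\in q$ if and only if the last value is true. The existence of an alternating segment of a given length and last value is a closed condition on $(r,\tp(b/M))$. So ``$\varphi(x,b)\in q$'' is a Borel condition on this pair. By induction, $(q_1\otimes\cdots\otimes q_n)|_M$ is a Borel function of the corresponding $(r_1,\ldots,r_n)$.

By Fact \ref{fact:JvN}, on a conull Borel set $S\seq S_x(M)$ we can choose extensions $q_p\supseteq p$ in the support of $\mu$ whose codes in $\mathcal{Q}$ are Borel in $p$. The average of the $q_p$ with respect to $\mu|_M$ is an $M$-invariant extension of $\mu|_M$, so it equals $\mu$ by Fact \ref{fact:HPS}. By Fubini and induction, if $p_1,\ldots,p_n$ are independent with law $\mu|_M$, then $(q_{p_1}\otimes\cdots\otimes q_{p_n})|_M$ has law $\mu^{(n)}|_M$.

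Give $Z=[0,1]\times S$ the product measure, and order it lexicographically using any Borel linear order on $S$. For $z=(u,p)$, set $q_z=q_p$. By compactness there is a family $(a_z)_{z\in Z}$ such that $(a_{z_1},\ldots,a_{z_n})$ realizes $(q_{z_1}\otimes\cdots\otimes q_{z_n})|_M$ whenever $z_1>\cdots>z_n$. Then $(1)$ holds. Condition $(2)$ holds because $\mu^{(n)}$ is symmetric and the order of a random tuple is almost surely determined by the first coordinates.

For $(3)$, we show by induction that every $\cL_M$-formula $\varphi$ in $q_{z_1}\otimes\cdots\otimes q_{z_n}$ has positive measure. Since $q_{z_1}$ is in the support of $\mu$, the continuous function $F^\varphi_\mu$ is positive at $(q_{z_2}\otimes\cdots\otimes q_{z_n})|_M$. So it is positive on some formula in this type, and that formula has positive $\mu^{(n-1)}$-measure by induction.
\end{proof}

\section{A generically stable measure with no Borel model}\label{sec:model}

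Consider the groups
\[
G=\Z_3\times\SL_2(\Z_3),\qquad G_i=\Z/3^i\times\SL_2(\Z/3^i),\qquad \Gamma=\Z\times\SL_2(\Z).
\]
The group $\Gamma$ embeds in $G$ and maps onto every $G_i$. It is generated by the generator $t$ of $\Z$ and the matrices
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Let $\chi\colon\SL_2(\Z)\to\{\pm1\}$ be reduction modulo $2$ followed by the sign character of $\SL_2(\F_2)\cong S_3$. Note that $\chi(a)=\chi(b)=-1$.

We need the following consequence of Selberg's theorem \cite{Sel}; see \cite[Section 4.4]{Lub}. Norms are $L^2$ norms.

\begin{fact}\label{fact:Selberg}
There is $\kappa>0$ such that, for every $m\geq2$ and every $f\colon\SL_2(\Z/m)\to\R$ with mean zero, $\sum_{g\in\{a,b\}}\|f(g\,\cdot)-f\|^2\geq\kappa\|f\|^2$.
\end{fact}

\begin{lemma}\label{lem:gap}
For every $\phi\in L^2(G,\R)$, we have $\sum_{g\in\{a,b\}}\|\phi(g\,\cdot)+\phi\|^2\geq\kappa\|\phi\|^2$.
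\end{lemma}
\begin{proof}
By Fubini and the density of locally constant functions, it suffices to prove this for functions $\phi$ on $\SL_2(\Z/3^i)$. Apply Fact \ref{fact:Selberg} to $f(y,y')=\phi(y)\sgn(y')$ on $\SL_2(\Z/3^i)\times\SL_2(\F_2)\cong\SL_2(\Z/(2\cdot3^i))$.
\end{proof}

We now define a double cover $C_i=G_i\times\{\pm1\}$ of $G_i$. Write $c\mapsto -c$ for the involution changing the sign. Given $u\in\Z/3^i$, let $[u]$ be its representative in $\{0,\ldots,3^i-1\}$. Lift $t$ and each $w\in\SL_2(\Z)$ to permutations of $C_i$ by
\[
\tilde t(u,y,\e)=(u+1,y,\e),\qquad \tilde w(u,y,\e)=(u,wy,\chi(w)^{[u]}\e).
\]
These commute with the involution, and $w\mapsto\tilde w$ is an action. Call $\{(u,y)\in G_i:u=-1\}$ the \emph{seam}. Since $3^i-1$ is even, for $c\in C_i$ we have
\begin{equation}\label{eq:comm}
\tilde t\tilde wc=\begin{cases}\tilde w\tilde tc&\text{if $c$ lies over the seam,}\\ \chi(w)\,\tilde w\tilde tc&\text{otherwise.}\end{cases}
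\end{equation}

The universe of $A_n$ is the disjoint union of the set $\{1,\ldots,n\}$ of \emph{levels} and the sets $G_i$ and $C_i$ for $i\leq n$. Its relations are:
\begin{enumerate}[$(1)$]
\item the order on levels, the map sending $G_i$ to $i$, the reduction maps $G_j\to G_i$ (as a single binary relation), and the multiplication within levels;
\item four unary predicates, for the union of the seams and for the images of $t$, $a$, and $b$ at all levels;
\item the covering map $\bigcup_iC_i\to\bigcup_iG_i$ and the graphs of $\tilde t$, $\tilde a$, and $\tilde b$.
\end{enumerate}
The sign coordinate of $C_i$ is not named, although the involution is definable. The \emph{base} of $A_n$ consists of the levels and the groups, with the relations in $(1)$ and $(2)$.

Let $A$ be a nonprincipal ultraproduct of the $A_n$, and let $T$ be its theory. In any model of $T$, the levels begin with the \emph{standard} levels $1,2,\ldots$, and each level $\nu$ has a group $G_\nu$ and a cover $C_\nu$. The elements of $G_i$ for standard $i$ are definable without parameters, since $\Gamma$ maps onto $G_i$. If $\nu$ is nonstandard, then the reduction maps give a homomorphism $\st\colon G_\nu\to G$ that fixes the images of $t$, $a$, and $b$. In particular, $\Gamma$ acts freely on $G_\nu$ by left multiplication.

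\begin{lemma}\label{lem:NIP}
$T$ is NIP.
\end{lemma}
\begin{proof}
The base of $A_n$ is interpretable in the field $\Q_3$, uniformly in the parameter $3^n$. Since $\Q_3$ is NIP (see \cite[Appendix A]{Sim}), so is the base of $\cU$.

Regard $\cU$ as having a base sort and a cover sort. Add predicates for all parameter-free definable relations of the base, and constants for the elements of $C_i$ for standard $i$. Add function symbols for the covering map, the involution, and $\tilde t^{\pm1},\tilde a^{\pm1},\tilde b^{\pm1}$. We claim that this expansion eliminates quantifiers.

Fix two finite tuples with the same quantifier-free type. There is an automorphism $\alpha$ of the base matching their base coordinates and the projections of their cover coordinates. It fixes the standard levels pointwise, and we lift it by the identity there.

Now let $O$ be a $\Gamma$-orbit at a nonstandard level. Choose $x\in O$, a point $c$ over $x$, and a point $c'$ over $\alpha(x)$. Since the action is free, every point over $O$ is uniquely of the form $\pm\tilde w\tilde t^kc$. Send it to $\pm\tilde w\tilde t^kc'$. This bijection lifts $\alpha$, and commutes with the involution and with $\tilde a$ and $\tilde b$. It commutes with $\tilde t$ by \eqref{eq:comm}, because $\alpha$ preserves the seam.

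If the first tuple has a cover coordinate over $O$, then we take $c$ to be this coordinate and $c'$ to be the corresponding coordinate of the second tuple. Any other coordinate over $O$ is a term in $c$, and so is also sent to its counterpart. Doing this for every orbit gives an automorphism of $\cU$ sending one tuple to the other. This proves the claim.

All function symbols are unary. So each atomic formula is either a base formula applied to unary terms, or an equation between unary terms. Both kinds are NIP for any partition of the variables, and NIP formulas are closed under Boolean combinations.
\end{proof}

It is standard that the counting measure of an NIP ultraproduct is generically stable. Indeed, the VC theorem shows that for each formula $\varphi(x,y)$ and $\e>0$, there is a finite tuple in $A$ whose average is within $\e$ of the counting measure on all instances of $\varphi$. These averages converge uniformly to a global measure $\mu$, which is definable over $A$ and finitely satisfiable in $A$. This is the measure in Theorem \ref{thm:model}, and part $(a)$ is proved.

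\begin{lemma}\label{lem:section}
Suppose $N\models T$ is totally Borel and carries a Borel probability measure that agrees with $\mu$ on parameter-free formulas in one variable. Then there are a nonstandard level $\nu$ of $N$ and a Borel homomorphism $h\colon G\to G_\nu$ such that $\st\circ h$ is the identity, and $h$ sends $t,a,b$ to their images in $G_\nu$.
\end{lemma}
\begin{proof}
Each standard level has $\mu$-measure zero. Given $g\in G_i$ with $i$ standard, the set of group elements that reduce to $g$ has $\mu$-measure $1/(3|G_i|)$. So the group elements of nonstandard level form a Borel set of measure $\frac13$, on which $\st$ is Borel and pushes the measure forward to a multiple of Haar measure. By Fact \ref{fact:JvN}, there is a Borel map $\sigma$ from $G$ to this set with $\st(\sigma(x))=x$ almost everywhere.

Let $\lambda(x,y)$ be the largest level to which $\sigma(x)$, $\sigma(y)$, and $\sigma(xy)$ all reduce, and at which $\sigma(x)\sigma(y)=\sigma(xy)$. Nonempty definable sets of levels have a maximum. So, almost everywhere, $\lambda(x,y)$ exists and is nonstandard, and it is a Borel function of $(x,y)$.

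Take ten independent samples of $\lambda$. By symmetry, the first is strictly less than the other nine with probability at most $\frac1{10}$. By Fubini, we may fix the other nine and let $\nu$ be their minimum. We obtain a nonstandard level $\nu$ such that $\lambda\geq\nu$ with probability at least $\frac9{10}$.

Let $f(x)$ be the reduction of $\sigma(x)$ to level $\nu$ if this exists, and the identity of $G_\nu$ otherwise. Then $f(x)f(y)=f(xy)$ with probability at least $\frac9{10}$, and $\st(f(x))=x$ with probability at least $\frac9{10}$. Lemma \ref{lem:BLR} gives a Borel homomorphism $h\colon G\to G_\nu$. For any $g\in G$ there is an $x$ such that $h(g)=f(gx)f(x)^{-1}$, $\st(f(gx))=gx$, and $\st(f(x))=x$, since these fail with total probability at most $\frac25$. Hence $\st(h(g))=g$.

For $g\in\{t,a,b\}$, the element $h(g)$ agrees with the image of $g$ at all standard levels, and hence at some nonstandard level. To finish, reduce $h$ to the least of these three levels.
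\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:model}}}]
Suppose $(b)$ fails, and let $N$, $\nu$, and $h$ be as in Lemma \ref{lem:section}. Fix a Borel linear order on $N$. For $x\in G$, let $c(x)$ be the smaller of the two points over $h(x)$. Given $g\in\{t,a,b\}$, the point $\tilde gc(x)$ lies over $gh(x)=h(gx)$. So there is a Borel function $\omega_g\colon G\to\{\pm1\}$ such that
\[
\tilde g\,c(x)=\omega_g(x)\,c(gx).
\]

Fix $g\in\{a,b\}$. If the first coordinate of $x$ is not $-1$, then $h(x)$ is not in the seam. So \eqref{eq:comm} gives $\omega_g(x)\omega_t(gx)=-\omega_t(x)\omega_g(tx)$. Equivalently,
\[
\omega_g(x)\,\omega_g(tx)=-\omega_t(x)\,\omega_t(gx)
\]
for almost all $x$. Set $\phi_n(x)=\prod_{i<n}\omega_t(t^ix)$. We multiply the last equation over $x,tx,\ldots,t^{n-1}x$ and use that $g$ commutes with $t$. For odd $n$, this gives
\[
\omega_g(x)\,\omega_g(t^nx)=-\phi_n(x)\,\phi_n(gx)
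\]
almost everywhere. Since all of these functions take values in $\{\pm1\}$, it follows that
\[
\|\phi_n(g\,\cdot)+\phi_n\|=\|\omega_g(t^n\,\cdot)-\omega_g\|.
\]
Now take $n=3^k$ and let $k\to\infty$. Then $t^n$ tends to the identity in $G$, so the right side tends to $0$ by continuity of translation in $L^2(G)$. As $\|\phi_n\|=1$, this contradicts Lemma \ref{lem:gap}.

For the final statement, note that all ultraproducts of the $A_n$ are NIP, so the class of these structures is NIP. Choose a first-order convergent subsequence and a nonprincipal ultrafilter concentrating on it. A modeling limit of the subsequence would contradict $(b)$.
\end{proof}

\begin{remark}
Playing a spectral gap against a commuting action is a familiar device in cocycle rigidity; see Popa \cite{Popa}.
\end{remark}

\section{The Lov\'asz--Szegedy conjecture}\label{sec:LS}

We first describe what was known. The original form of the conjecture concerns random-free graphons, that is, graphons with values in $\{0,1\}$. It holds if the representing graph is only required to be Lebesgue measurable; see \cite{BNO}, and Petrov's general removal lemma \cite{Pet}. Petrov's correction is obtained by compactness, which gives no control over the complexity of the result on null sets. The Borel statement was proved for monadically stable structures in \cite[Theorem 4]{BNO}. In a different direction, Austin and Tao \cite{AT} found hereditary properties of directed graphs and hypergraphs that cannot be repaired by local rules.

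By a \emph{Borel graph} we mean a standard probability space with a symmetric irreflexive Borel relation. A map between graphs is \emph{faithful} if it preserves adjacency and non-adjacency. The \emph{density} of a finite graph in a Borel graph is the probability that a random map from the first to the second is faithful. We use the uniqueness theorem of Borgs, Chayes, and Lov\'asz \cite{BCL}; see also \cite[Theorem 13.10]{Lov}.

\begin{fact}\label{fact:BCL}
Suppose the Borel graphs $B$ and $L$ have the same densities. Then there are a standard probability space $Z$ and measure-preserving Borel maps $\beta\colon Z\to B$ and $\pi\colon Z\to L$ such that, for almost all $(z,z')$, the vertices $\beta(z),\beta(z')$ are adjacent if and only if $\pi(z),\pi(z')$ are adjacent.
\end{fact}

We now construct $L$. Let $p_1<p_2<\cdots$ list the primes greater than $3$, and let $X=\prod_{i\geq1}\F_{p_i}$. For $x\in X$, let $v(x)$ be the least $i$ with $x(i)\neq0$, where $v(0)=\infty$. Set $X_\nu=\{x:v(x)\geq\nu\}$. On the square of any abelian group, we have the three forms
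\[
\ell_1(w)=w_1,\qquad \ell_2(w)=w_2,\qquad \ell_3(w)=w_1+w_2.
\]
A \emph{$j$-line} is a coset of $\ker\ell_j$. For $w\in X^2$, write $w(i)\in\F_{p_i}^2$ for its $i$th coordinate, and define
\[
n(w)=\max_{j}v(\ell_j(w)),\qquad F(w)=(-1)^{|\{i<n(w)\,:\,w(i)=0\}|}.
\]
If $n(w)=\infty$, we set $F(w)=1$. Note that $F(-w)=F(w)$.

The main part of $L$ is a bipartite graph on two copies $P$ and $Q$ of $X^2$, in which $x\in P$ is adjacent to $x'\in Q$ if and only if $F(x-x')=1$.

The remaining vertices serve only to record positions in the main part. Let $R$ be the graph consisting of a clique $c_1,\ldots,c_7$ and an infinite path $r_0,r_1,\ldots$, together with edges from $c_1$ to every $r_n$ and an edge from $c_2$ to $r_0$. Replace each $\rho\in R$ by an independent set $A_\rho$, where $A_\rho$ and $A_{\rho'}$ are completely joined if $\rho,\rho'$ are adjacent and have no edges between them otherwise. Let $(U_n)_{n<\omega}$ list all cosets of the groups $X_\nu^2$ in $P$ and in $Q$. Join every vertex of $A_{r_n}$ to every vertex of $U_n$. There are no other edges.

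Give each of $P$ and $Q$ one quarter of Haar measure. Let the $A_\rho$ be intervals of positive length, with total length $\frac12$. The resulting space is atomless, and so can be identified with $[0,1]$.

\begin{lemma}\label{lem:anchors}
Suppose $\theta$ is a faithful map from $\{c_1,\ldots,c_7,r_0,\ldots,r_N\}\seq R$ to $L$. Then $\theta(r_n)\in A_{r_n}$ for all $n\leq N$. Moreover, any vertex adjacent to none of the $\theta(c_i)$ lies in $P\cup Q$.
\end{lemma}
\begin{proof}
The sets $P\cup Q$ and $\bigcup_nA_{r_n}$ both induce bipartite graphs. So a clique meeting either of them has at most $2+2+2$ vertices. Therefore the $\theta(c_i)$ consist of one vertex from each of $A_{c_1},\ldots,A_{c_7}$. The number of them adjacent to a given vertex is $0$ on $P\cup Q$, $2$ on $A_{r_0}$, $1$ on the other sets $A_{r_n}$, and $6$ on the sets $A_{c_i}$.

This proves the second statement. It also shows that $\theta(r_0)\in A_{r_0}$, and that $\theta(r_n)\in\bigcup_{m\geq1}A_{r_m}$ for $n\geq1$. The first statement follows by induction. Indeed, $\theta(r_{n+1})$ is adjacent to $\theta(r_n)$, and if $n\geq2$ then it cannot lie in $A_{r_{n-1}}$, since it is not adjacent to $\theta(r_{n-2})$.
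\end{proof}

The main point of the next lemma is that its error term is quadratic in $\alpha$. This will allow us to apply it indefinitely without loss.

\begin{lemma}\label{lem:web}
Let $V$ and $W$ be finite abelian groups of coprime orders, and fix $g\colon V^2\to W^2$ and $\alpha,\eta\geq0$ with $\alpha+\eta<\frac1{18}$. Suppose that for each $j$, on all but an $\alpha$-fraction of the $j$-lines, $\ell_j\circ g$ is constant outside an $\eta$-fraction of the line. Then $g$ is constant outside a set of density at most $768(\alpha+\eta)^2+3\eta$.
\end{lemma}
\begin{proof}
Let $S_j\seq V$ be the set of values of $\ell_j$ on the $j$-lines where the hypothesis holds. For $s\in S_j$, let $g_j(s)\in W$ be the corresponding constant, and set $g_j=0$ off $S_j$. Let $E$ be the set of $m\in V^2$ such that, for some $j$, we have $\ell_j(m)\in S_j$ and $\ell_j(g(m))\neq g_j(\ell_j(m))$. Then $E$ has density at most $3\eta$. Also,
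\[
g_1(x)+g_2(y)=g_3(x+y)
\]
outside a set of density at most $\gamma=3(\alpha+\eta)$.

Every homomorphism from $V$ to $W$ is trivial. So, by Lemma \ref{lem:BLR}, $g_1(x+u)=g_1(x)$ for all but a $2\gamma$-fraction of the pairs $(x,u)$. Thus $g_1$ equals a constant $d_1$ outside a set of density at most $2\gamma$. The same holds for $g_2$ with a constant $d_2$. It follows that $g_3$ equals $d_3=d_1+d_2$ outside a set of density at most $5\gamma$.

Let $S'_j=\{s\in S_j:g_j(s)=d_j\}$. Its complement has density at most $\alpha+5\gamma\leq16(\alpha+\eta)$. If $m\notin E$ and $\ell_j(m)\in S_j'$ for at least two values of $j$, then $g(m)=(d_1,d_2)$. Any two of the forms are independent and uniform on $V^2$. So the remaining $m$ have density at most $3\eta+3\cdot16^2(\alpha+\eta)^2$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:LS}}}]
Toward a contradiction, suppose $B$ has the same densities as $L$, and every finite induced subgraph of $B$ has positive density. Fix $Z$, $\beta$, and $\pi$ as in Fact \ref{fact:BCL}. Make $Z$ into a Borel graph by pulling back the edges of $B$ along $\beta$. Let $\sigma(z,z')$ be $1$ if $z$ and $z'$ are adjacent, and $-1$ otherwise.

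Choose points $z_\rho\in\pi^{-1}(A_\rho)$, for $\rho\in R$, independently at random. By Fubini, we may assume that $\rho\mapsto z_\rho$ is faithful and that the following Borel set is conull in $\pi^{-1}(P\cup Q)$:
\[
Z_0=\{z\in\pi^{-1}(P\cup Q):\text{for all $\rho$, $z$ is adjacent to $z_\rho$ iff $\pi(z)$ is adjacent to $A_\rho$}\}.
\]

\medskip

\noindent\textit{Claim 1.} Suppose $S\seq Z_0$ is finite, $\pi$ is injective on $S$, and $K\geq1$. Then there is a faithful map $\theta\colon S\to P\cup Q$ such that $\theta(z)$ is on the same side as $\pi(z)$, and the \emph{errors} $\theta(z)-\pi(z)$ are pairwise distinct elements of $X_{K+1}^2$.

\noindent\textit{Proof.} Choose $N$ such that $U_0,\ldots,U_N$ include all cosets of $X^2_{K+1}$ on both sides. Add the points $z_{c_1},\ldots,z_{c_7},z_{r_0},\ldots,z_{r_N}$ to $S$, and take the image under $\beta$. This is a finite induced subgraph of $B$, so its faithful maps to $L$ form a set of positive measure. By Lemma \ref{lem:anchors} and the definition of $Z_0$, any such map sends each $\beta(z)$, for $z\in S$, to the coset of $X_{K+1}^2$ containing $\pi(z)$.

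Distinct points of $S$ have different adjacencies to some $z_{r_n}$, so $\beta$ is injective on $S$. Hence the maps for which two errors coincide form a null set. Choose a faithful map outside this set and compose it with $\beta$.\clqed

\medskip

Disintegrate the measure of $Z$ over $\pi$. This gives probability measures $\zeta_x$ for $x\in P\cup Q$, where $\zeta_x$ concentrates on $Z_0\cap\pi^{-1}(x)$ for almost all $x$. For $j\in\{1,2,3\}$, define a Borel probability measure $\lambda_j$ on $Z^2$ as follows. Choose $(x,x')\in P\times Q$ according to Haar measure on the group $\{(x,x'):\ell_j(x)=\ell_j(x')\}$, and then choose a pair according to $\zeta_x\times\zeta_{x'}$.

Set $\e=10^{-4}$ and $\delta=10^{-7}$. Since $\sigma$ is Borel, there are a finite Borel partition of $Z$, say into $s$ parts, and a function $\psi\colon Z^2\to\{\pm1\}$ that is constant on each product of two parts, such that
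\[
\lambda_j(\sigma\neq\psi)<\delta^2/12\qquad\text{for }j=1,2,3.
\]
Since $\sum_i1/p_i$ diverges, we may choose $k$ such that
\begin{equation}\label{eq:k}
s^2\prod_{i\leq k}(1-2/p_i)\leq\delta.
\end{equation}
Let $V=\prod_{i\leq k}\F_{p_i}$, viewed as a subgroup of $X$.

We now sample eight translates of $V^2$, indexed by the vertices of a cube. Choose $x\in X^2$ and $y_j\in\ker\ell_j$, for $j=1,2,3$, independently according to Haar measure. For $\omega\in\{0,1\}^3$ and $m\in V^2$, set
\[
x_{\omega,m}=x+\omega_1y_1+\omega_2y_2+\omega_3y_3+m.
\]
We place this point in $P$ if $\omega_1+\omega_2+\omega_3$ is even, and in $Q$ otherwise. Then choose points $z_{\omega,m}$ independently, according to the measures $\zeta_{x_{\omega,m}}$.

Call $\omega$ and $\omega'$ \emph{$j$-neighbors} if they differ only in coordinate $j$. In this case, if $m$ and $m'$ lie on the same $j$-line of $V^2$, then the pair $(z_{\omega,m},z_{\omega',m'})$ has law $\lambda_j$ when its $P$-side is written first. We always evaluate $\psi$ on pairs in that order. The cube has twelve edges, so we may fix an outcome with the following properties.
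\begin{enumerate}[$(1)$]
\item The points $x_{\omega,m}$ of $P\cup Q$ are distinct, each $z_{\omega,m}$ lies in $Z_0\cap\pi^{-1}(x_{\omega,m})$, and no $y_j$ lies in $V^2$.
\item For any $j$-neighbors $\omega,\omega'$, the functions $\sigma$ and $\psi$ differ on at most a $\delta^2$-fraction of the pairs $(z_{\omega,m},z_{\omega',m'})$ with $m,m'$ on a common $j$-line.
\end{enumerate}
Given $j$-neighbors $\omega,\omega'$, call a $j$-line $\Lambda\seq V^2$ \emph{good} if $\sigma$ and $\psi$ differ on at most $\delta|V|^2$ of the pairs with $m,m'\in\Lambda$. By $(2)$, all but a $\delta$-fraction of the $j$-lines are good.

Using $(1)$, choose $K\geq k$ such that $\pm y_j+u\notin X_{K+1}^2$ for all $j$ and all $u\in V^2$. Apply Claim 1 to the points $z_{\omega,m}$, and let $e_{\omega,m}\in X^2_{K+1}$ be the errors.

Suppose $\omega,\omega'$ are $j$-neighbors and $m,m'$ lie on a common $j$-line. Since $\theta$ is faithful and $F$ is even,
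\[
\sigma(z_{\omega,m},z_{\omega',m'})=F(w),\qquad\text{where } w=(y+m-m')+(e_{\omega,m}-e_{\omega',m'}).
\]
Here $y=\pm y_j$, with a sign depending only on $\omega$ and $\omega'$. The first summand of $w$ lies in $\ker\ell_j$ and not in $X^2_{K+1}$. So the two forms other than $\ell_j$ have valuation at most $K$ on $w$, and
\begin{equation}\label{eq:n}
n(w)=v(\ell_j(e_{\omega,m}-e_{\omega',m'}))>K.
\end{equation}
When this is finite, we get
\begin{equation}\label{eq:split}
F(w)=\Phi(m,m')\cdot(-1)^{|\{k<i<n(w)\,:\,(y+e_{\omega,m}-e_{\omega',m'})(i)=0\}|},
\end{equation}
where $\Phi(m,m')=(-1)^{|\{i\leq k\,:\,(y+m-m')(i)=0\}|}$.

\medskip

\noindent\textit{Claim 2.} Let $\Lambda$ be a good $j$-line for $\omega,\omega'$. Suppose $I,I'\seq\Lambda$ and $\xi\colon I\to\{\pm1\}$ are such that $\sigma(z_{\omega,m},z_{\omega',m'})=\xi(m)\Phi(m,m')$ on $I\times I'$. Then $|I||I'|\leq3\delta|V|^2$.

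\noindent\textit{Proof.} As a matrix on $\Lambda\times\Lambda$, $\Phi$ is the tensor product of matrices $J_i-2\Pi_i$ for $i\leq k$. Here $J_i$ is the all-ones matrix of size $p_i$, and $\Pi_i$ is a permutation matrix. The operator norm of $J_i-2\Pi_i=(J_i-2\,\mathrm{Id})\Pi_i$ is $p_i-2$. So $\Phi$ has norm $|V|\prod_{i\leq k}(1-2/p_i)$.

Split $I\times I'$ into at most $s^2$ rectangles on which $\psi$ is constant. By \eqref{eq:k}, the sum of $\xi\Phi\psi$ over $I\times I'$ has absolute value at most $\delta|V|^2$. The sum of $\xi\Phi\sigma$ over $I\times I'$ is $|I||I'|$. Since $\Lambda$ is good, the two sums differ by at most $2\delta|V|^2$.\clqed

\medskip

Say that $\omega$ is \emph{$\nu$-regular} if $m\mapsto e_{\omega,m}$ is constant modulo $X_\nu^2$, outside an $\e$-fraction of $V^2$. Every $\omega$ is $(K+1)$-regular. On the other hand, no $\omega$ is $\nu$-regular for large $\nu$, because the errors are pairwise distinct. So the next claim gives a contradiction.

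\medskip

\noindent\textit{Claim 3.} If $\nu>K$ and every $\omega$ is $\nu$-regular, then every $\omega$ is $(\nu+1)$-regular.

\noindent\textit{Proof.} Fix $\omega$ and $j$, and let $\omega'$ be the $j$-neighbor of $\omega$. Choose $c\in X^2$ such that the set
\[
Y=\{m'\in V^2:e_{\omega',m'}\equiv c\bmod X_\nu^2\}
\]
has density at least $1-\e$. All but a $(2\e+\delta)$-fraction of the $j$-lines $\Lambda$ are good and satisfy $|\Lambda\cap Y|\geq|V|/2$. Fix such a line.

Let $\kappa(m)$ and $\kappa'(m')$ be the classes of $\ell_j(e_{\omega,m})$ and $\ell_j(e_{\omega',m'})$ modulo $X_{\nu+1}$. Define
\[
D=\{(m,m')\in\Lambda\times(\Lambda\cap Y):\kappa(m)\neq\kappa'(m')\}.
\]
Suppose $(m,m')\in D$. Then $n(w)\leq\nu$ by \eqref{eq:n}. Since $m'\in Y$, it follows that
\[
n(w)=\min\{\nu,\ v(\ell_j(e_{\omega,m}-c))\},
\]
which depends only on $m$. Also, $e_{\omega',m'}(i)=c(i)$ for all $i<n(w)$. So the second factor in \eqref{eq:split} depends only on $m$. By Claim 2, every rectangle contained in $D$ has size at most $3\delta|V|^2$.

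Now color the classes modulo $X_{\nu+1}$ red or blue, independently and uniformly. The pairs in $\Lambda\times(\Lambda\cap Y)$ with $\kappa(m)$ red and $\kappa'(m')$ blue form a rectangle contained in $D$, whose expected size is $|D|/4$. Therefore $|D|\leq12\delta|V|^2$. So there is some $m'\in\Lambda\cap Y$ such that $\kappa(m)=\kappa'(m')$ for all but $24\delta|V|$ of the points $m\in\Lambda$.

Let $W=X_{k+1}/X_{\nu+1}$, whose order is coprime to $|V|$, and let $g(m)$ be the image of $e_{\omega,m}$ in $W^2$. Since $j$ was arbitrary, we have verified the hypothesis of Lemma \ref{lem:web} with $\alpha=2\e+\delta$ and $\eta=24\delta$. Thus $g$ is constant outside a set of density at most
\[
768(2\e+25\delta)^2+72\delta<4\cdot10^{-5}<\e.
\]
So $\omega$ is $(\nu+1)$-regular.\clqed

\medskip

This completes the proof.
\end{proof}

\section{Further remarks and questions}\label{sec:more}

\subsection{Weaker measurability}
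Beyond measurability for the product measure, the proof of Theorem \ref{thm:LS} only needs $\sigma$ to be measurable for $\lambda_1$, $\lambda_2$, and $\lambda_3$. So the theorem remains true for graphs $B$ whose edge set is universally measurable, and in particular for analytic ones. The measures $\lambda_j$ are singular with respect to the product measure. This is why the theorem is consistent with the Lebesgue measurable version of the conjecture.

\subsection{The frequency interpretation property for $L$}\label{sec:GC}
The function $F$ is locally constant off the closed null set $\bigcup_j\ker\ell_j$. So, given $\e>0$, there is $\nu$ such that $F$ is constant on each coset of $X_\nu^2$ outside a union of cosets of measure less than $\e$. We may also assume that each coset of $X_\nu^2$ has measure less than $\e$. All but finitely many $U_n$ lie in a single such coset, and the sets $A_\rho$ outside some finite collection have total measure less than $\e$.

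It follows that finitely many pairs of Borel sets $D^-\seq D^+$, each with $D^+\setminus D^-$ of measure $O(\e)$, suffice to place the neighborhood of any vertex of $L$ between the two members of a pair. Hence the law of large numbers holds uniformly over these neighborhoods. This is the frequency interpretation property for the edge formula.

Generic stability requires the same property for all formulas, and the proof of closure under Morley products in \cite{CGH} shows how much strength quantifiers can add. So the following remains open.

\begin{question}
Does every generically stable measure over a countable model of a countable theory have a Borel sample?
\end{question}

\subsection{Smaller classes of NIP theories}
The example in Section \ref{sec:model} uses both a group and a linear order of scales. We do not know how far it can be simplified.

\begin{question}
Is there a generically stable measure in a dp-minimal theory that satisfies Theorem \ref{thm:model}$(b)$?
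\end{question}

\end{document}
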